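\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
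\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[$C^*$-algebras of twisted isometries]{Classification of $C^*$-algebras generated by twisted isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $n>1$. An $n$-tuple of isometries $(V_1,\ldots,V_n)$ is called twisted if $V_iV_j=U_{ij}V_jV_i$, $i\neq j$, for some unitaries $U_{ij}$ that commute with the tuple. No relation between $V_i^*$ and $V_j$ is assumed.

\noindent We classify the universal $C^*$-algebras of twisted isometries, none of which is exact, for all $n$ and all twists. In particular, two scalar twists give isomorphic, or Morita equivalent, algebras if and only if they differ by a permutation of the indices. We also classify the $C^*$-algebra of an arbitrary twisted tuple, up to isomorphism and up to unitary equivalence, in terms of its defect ideal, its symbol algebra and an ideal-related Ext class. For nondegenerate scalar twists this class reduces to the boundary map in $K$-theory. These results answer a question of Rakshit, Sarkar and Suryawanshi for twists that commute with the tuple, and a question of Ghosh and Sau.
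\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Isometries are among the few Hilbert space operators whose $C^*$-algebras are completely understood (Hilbert spaces will be complex and separable). Let $S$ be the unilateral shift on the Hardy space $H^2$, and let $\clt=C^*(S)$ be the Toeplitz algebra. The von Neumann--Wold decomposition leads to the following classical result \cite{Co}.

\begin{thm}[Coburn]
If $V$ is a non-unitary isometry, then $V\mapsto S$ extends to an isomorphism of $C^*(V)$ onto $\clt$.
\end{thm}

The corresponding problem for several commuting isometries goes back to Berger, Coburn and Lebow \cite{BCL}. The rotation algebras and the Heisenberg group suggest that commutativity should be allowed to fail by a unitary factor.

\begin{definition}\label{def:twisted}
Let $n>1$. An $n$-tuple of isometries $V=(V_1,\ldots,V_n)$ is \textit{twisted} if there are unitaries $U_{ij}$, commuting with every $V_k$, such that
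\begin{equation}\label{eq:twisted}
V_iV_j=U_{ij}V_jV_i\qquad(i\neq j).
\end{equation}
\end{definition}

Under the stronger relations $V_i^*V_j=U_{ij}^*V_jV_i^*$, the tuple has a von Neumann--Wold decomposition and generates a nuclear $C^*$-algebra; see de Jeu and Pinto \cite{JP} for the decomposition with scalar twists, and Rakshit, Sarkar and Suryawanshi \cite{RSS} for the general case. The paper \cite{RSS} ends by asking for a classification of the $C^*$-algebras generated by isometries that satisfy only \eqref{eq:twisted}. That is our subject. We retain from \cite{RSS} the assumption that the twists commute with the tuple, and we treat both the universal and the concrete form of the problem.

Since $U_{ij}=V_i^*V_j^*V_iV_j$, the twists are central elements of $C^*(V)$. Their joint spectrum is a closed subset of the torus
\[
\Omega_n=\{\lambda=(\lambda_{ij})_{i,j=1}^n:\lambda_{ij}\in\T,\ \lambda_{ii}=1,\ \lambda_{ji}=\bar\lambda_{ij}\}.
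\]
For a non-empty closed set $X\subseteq\Omega_n$, let $\cli_X$ be the universal $C^*$-algebra of a twisted tuple $(v_1,\ldots,v_n)$ whose twists have joint spectrum in $X$. Let $A_X$ be the quotient in which the generators become unitaries $u_1,\ldots,u_n$. If $X=\{\lambda\}$, we write $\cli_\lambda$ and $A_\lambda$, and speak of \textit{$\lambda$-twisted} tuples. Thus $A_\lambda$ is a noncommutative torus, and $\cli_\lambda$ is a twisted semigroup $C^*$-algebra of $\Z_+^n$ in the sense of Murphy \cite{Mu}. The symmetric group $\mathfrak S_n$ acts on $\Omega_n$ by $(\sigma\lambda)_{\sigma(i)\sigma(j)}=\lambda_{ij}$. Our first result is the following (see Theorem \ref{thm:universal}).

\begin{thmA}
Let $X\subseteq\Omega_n$ and $Y\subseteq\Omega_m$ be non-empty closed sets. The following are equivalent.
\begin{enumerate}
\item $\cli_X$ and $\cli_Y$ are isomorphic.
\item $\cli_X$ and $\cli_Y$ are stably isomorphic.
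\item $m=n$, and there is a locally constant map $\sigma:X\to\mathfrak S_n$ such that $\lambda\mapsto\sigma(\lambda)\lambda$ is a bijection of $X$ onto $Y$.
\end{enumerate}
In particular, $\cli_\lambda\cong\cli_\mu$ if and only if $\mu$ is a permutation of $\lambda$.
\end{thmA}

To our knowledge, only the case of two isometries with a scalar twist was known. It is due to J{\o}rgensen, Proskurin and Samo\u{\i}lenko \cite{JPS} (see also Weber \cite{W}), and is deduced from the classification of rotation algebras. For $n\geq3$ the torus cannot give the answer, because it is invariant under all of $GL_n(\Z)$. For instance, if $q\in\T$ is not a root of unity, the twists $(\lambda_{12},\lambda_{13},\lambda_{23})=(q,q^k,1)$, $k\geq0$, define isomorphic tori, while the algebras $\cli_\lambda$ are pairwise not stably isomorphic. Classification results for nuclear algebras are not available either, as $\cli_X$ is never exact.

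We turn to concrete tuples. The \textit{defect ideal} $J_V$ is the ideal of $C^*(V)$ generated by the projections $1-V_iV_i^*$, and $Q_V=C^*(V)/J_V$ is the \textit{symbol algebra}. In Section \ref{sec:class} we attach to $V$ a map $\Sigma_V$ from the ideals of $J_V$ to those of $Q_V$, called the \textit{support}, and a class $[V]$ in the associated ideal-related Ext group. Recall that $\lambda$ is \textit{nondegenerate} if no $m\in\Z^n\setminus\{0\}$ satisfies $\prod_j\lambda_{ij}^{m_j}=1$ for all $i$. Equivalently, $A_\lambda$ is simple. Almost every $\lambda$ is nondegenerate. Our second result combines Theorems \ref{thm:concrete} and \ref{thm:nondeg}.

\begin{thmB}
The quadruple $(J_V,Q_V,\Sigma_V,[V])$ is a complete isomorphism invariant of the $C^*$-algebra generated by a twisted tuple $V$. For nondegenerate scalar twists $\lambda$, a complete invariant is given by $J_V$, $A_\lambda$ and the boundary map $K_*(A_\lambda)\to K_{*+1}(J_V)$.
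\end{thmB}

No hypothesis is placed on $J_V$. This ideal has to remain in the invariant, since it can have any finitely generated unital $C^*$-algebra as a tensor factor (Proposition \ref{prop:onto}). A spatial version of Theorem B answers \cite[Question 1.1]{GS}, where Ghosh and Sau ask when two $q$-commuting pairs generate unitarily equivalent $C^*$-algebras. Extending \cite{BCL}, they found a necessary condition for essentially doubly $q$-commuting pairs. Corollary \ref{cor:pairs} gives an explicit necessary and sufficient condition for all pure pairs when $q$ is not a root of unity. For doubly twisted pairs with finite dimensional wandering spaces, see Bhatt, Biswas and Saurabh \cite{BBS}.

Sections \ref{sec:examples} and \ref{sec:defect} contain model tuples and the basic facts on defect ideals. Section \ref{sec:tori} prepares the $K$-theory. In Section \ref{sec:invariants} we show that the index maps defined by traces on the defect ideal of $\cli_\lambda$ form a simplicial cone, whose extreme rays correspond to the $n$ isometries. This determines each $\lambda_{ij}$ up to complex conjugation. The main difficulty is to remove that ambiguity. We do so in Section \ref{sec:universal}, by following a central sequence through the $K$-theory of a suitable quotient and reducing modulo a prime. Theorem B is proved in Section \ref{sec:class}. The idea of reading a twist from traces on $K$-theory, fiber by fiber over the center, also underlies the work of Eckhardt and Raum \cite{ER} on nilpotent groups.

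Throughout, $I_n=\{1,\ldots,n\}$, ideals are closed and two-sided, $\clk$ denotes the compact operators, and $\tr$ is the canonical faithful tracial state of $A_\lambda$. For a twisted tuple $V$ we write $V^m=V_1^{m_1}\cdots V_n^{m_n}$ and
\[
V_0=V_1\cdots V_n,\qquad p=1-V_0V_0^*,\qquad p_i=1-V_iV_i^*.
\]
The defect ideal of $\cli_\lambda$ is denoted by $J_\lambda$. A \textit{trace} is densely defined and lower semicontinuous, and its \textit{kernel} is the ideal $\{x:\tau(x^*x)=0\}$. If $B$ is unital, the traces on $\clk\otimes B$ are the maps $\Tr\otimes\tau$ with $\tau$ a bounded trace on $B$.

\section{Examples}\label{sec:examples}

The models of this section will later serve to test isomorphisms. Fix $\lambda\in\Omega_n$ and put $f=1-SS^*$.

\begin{example}\label{ex:coordinate}
For $i\in I_n$, the elements $V_i=S\otimes u_i$ and $V_j=1\otimes u_j$, $j\neq i$, form a $\lambda$-twisted tuple in $\clt\otimes A_\lambda$, in which only $V_i$ fails to be unitary.
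\end{example}

To allow two non-unitary entries, we tensor the model of \cite{BCL} with the generators of $A_\lambda$. Let $C$ be a unital $C^*$-algebra, let $U\in M_{2d}(C)$ be unitary, and let $P=\diag(0_d,1_d)$ and $P^\perp=1-P$. In $\clt\otimes M_{2d}(C)$, the isometries
\[
S_1=S\otimes UP+1\otimes UP^\perp,\qquad S_2=1\otimes PU^*+S\otimes P^\perp U^*
\]
satisfy $S_1S_2=S_2S_1=S\otimes1$. Setting $S_k=1$ for $k\geq3$, we obtain a homomorphism
\[
\rho_U:\cli_\lambda\to\clt\otimes M_{2d}(C)\otimes A_\lambda,\qquad\rho_U(v_i)=S_i\otimes u_i.
\]
It annihilates $p_k$ for $k\geq3$, and
\begin{equation}\label{eq:model}
\begin{gathered}
\rho_U(p)=f\otimes1\otimes1,\quad\rho_U(p_1)=f\otimes UPU^*\otimes1,\quad\rho_U(p_2)=f\otimes P^\perp\otimes1,\\
\rho_U(pv_1p)=f\otimes UP^\perp\otimes u_1,\qquad\rho_U(pv_2p)=f\otimes PU^*\otimes u_2.
\end{gathered}
\end{equation}
In particular, $\rho_U(J_\lambda)\subseteq\clk\otimes M_{2d}(C)\otimes A_\lambda$. We can arrange equality.

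\begin{prop}\label{prop:onto}
Suppose $C$ is generated by $1$ and self-adjoint elements $c_1,\ldots,c_d$. For every unitary $g\in M_d(C)$ there is a unitary $U$, homotopic to $\diag(1,g)$, such that
\[
\rho_U(J_\lambda)=\clk\otimes M_{2d}(C)\otimes A_\lambda.
\]
\end{prop}

\begin{proof}
After affine changes, the spectra of the $c_j$ lie in disjoint closed subintervals of $(0,1)$. Put $h=\diag(c_1,\ldots,c_d)$ and $a=hR$, where $R$ is a scalar unitary matrix without zero entries. Then $C^*(aa^*)$ contains $h$ and the diagonal matrix units $E_{jj}$, while $C^*(a^*a)$ contains $R^*E_{11}R$, which has no zero entries. Hence $aa^*$ and $a^*a$ generate $M_d(C)$. Define
\[
U=\begin{bmatrix}a&(1-aa^*)^{1/2}\\(1-a^*a)^{1/2}&-a^*\end{bmatrix}\begin{bmatrix}1&0\\0&g\end{bmatrix}.
\]
Scaling $a$ to $0$ connects the first factor to a scalar unitary, and hence to $1$.

Write $\rho_U(p\cli_\lambda p)=f\otimes B$. By \eqref{eq:model}, $B$ contains $P^\perp\otimes1$ and $UP^\perp\otimes u_1$, and therefore $\diag(a,0)\otimes u_1$. Multiplying this element by its adjoint in both orders, we find that $\diag(M_d(C),0)\otimes1\subseteq B$. Since $a$ is invertible, $P^\perp\otimes u_1\in B$, and so $UP^\perp\otimes1\in B$. The lower left corner of $U$ is invertible, whence $M_{2d}(C)\otimes1\subseteq B$. Now \eqref{eq:model} gives $1\otimes u_1,1\otimes u_2\in B$, and the elements $pv_kp$ give $1\otimes u_k\in B$ for $k\geq3$. Thus $B=M_{2d}(C)\otimes A_\lambda$. Multiplication by powers of $\rho_U(v_0)=S\otimes1\otimes u_1\cdots u_n$ and of its adjoint completes the proof.
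\end{proof}

\begin{remark}
Exactness passes to subalgebras and quotients. Taking $C=C^*(\mathbb F_2)$, we see that no $\cli_X$ is exact. For pairs with a scalar twist this is a theorem of Weber \cite{W}.
\end{remark}

\section{Defect ideals and symbols}\label{sec:defect}

In this section $V$ is an arbitrary twisted tuple, $E=C^*(V)$, and $\pi:E\to Q_V$ is the quotient map. By a \textit{phase} we mean a monomial in the $U_{ij}$. Up to phases, $V_iV^m=V^{m+e_i}$, and $V_i^*V^m=V^{m-e_i}$ when $m_i\geq1$. Hence, if $w$ is a word of length at most $r$ in the $V_i$ and $V_i^*$, then
\begin{equation}\label{eq:word}
wV_0^r=(\text{phase})\,V^m\quad\text{for some }m\in\Z_+^n,
\end{equation}
and all $m_i\geq1$ if the length is less than $r$. For pairs, the next lemma should be compared with \cite{BCL,W}.

\begin{lem}\label{lem:defect}
\begin{enumerate}
\item $\|xV_0^k\|\to0$ for every $x\in J_V$.
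\item The map $E_{st}\otimes b\mapsto V_0^sbV_0^{*t}$ is an isomorphism of $\clk\otimes pEp$ onto $J_V$.
\item $J_V$ contains no non-zero central element of $E$. If $I$ is an ideal with $I+J_V=E$, then $I=E$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $w'p_iw$, with $w,w'$ words, span a dense subspace of $J_V$, and $p_iwV_0^k=0$ for large $k$ by \eqref{eq:word}. This proves (1). Consequently the projections $1-V_0^kV_0^{*k}=\sum_{s<k}V_0^spV_0^{*s}$, which belong to $J_V$, form an approximate unit of $J_V$, and (2) follows. If $x\in J_V$ is central, then $\|x\|=\|V_0^kx\|=\|xV_0^k\|\to0$. Finally, if $y\in I$ and $1-y\in J_V$, then $V_0^{*k}yV_0^k\to1$.
\end{proof}

The defect ideal does not depend on the choice of generators.

\begin{lem}\label{lem:canonical}
$J_V$ is the intersection of the kernels of the tracial states of $E$.
\end{lem}

\begin{proof}
Every tracial state vanishes on each $p_i$. Conversely, the twists are scalars in any primitive quotient of $Q_V$. There the inner automorphisms $\Ad V_i$ multiply the generators by scalars, and so generate a group with compact closure. The average of a faithful state over this closure is a faithful trace.
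\end{proof}

Next we construct Toeplitz operators with symbols in $Q_V$. Part (2) below is the key to Theorem B.

\begin{lem}\label{lem:section}
There is a unital completely positive map $T:Q_V\to E$ with the following properties.
\begin{enumerate}
\item $\pi\circ T=\id$, and $T(\pi(a))$ lies in the ideal generated by $a$, for every $a\in E$.
\item If $x\in J_V$ and $V_0^{*s}x=0$ for some $s$, then there are $r_l\in J_V$ such that $r_l^*ar_l\to x^*T(\pi(a))x$ for all $a\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $l\geq1$. Since $\Omega_n$ is a compact group, it is covered by the open sets
\[
\{\lambda:|\lambda_{ij}^k-1|<1/l\text{ for all }i,j\}\qquad(k=l,2l,3l,\ldots).
\]
Choose a finite partition of unity $(f_k)$ subordinate to this cover, and regard the $f_k$ as central elements of $E$. Put
\[
T_l(a)=\sum_kf_kV_0^{*k}aV_0^k,\qquad t_l=\sum_kf_k^{1/2}V_0^k.
\]
Each $T_l$ is unital and completely positive. Let $w,r,m$ be as in \eqref{eq:word}, and let $c$ be the phase with $V^mV_0=cV_0V^m$. Then $V_0^{*k}wV_0^k=c^{k-r}V_0^{*r}wV_0^r$ for $k\geq r$. Therefore
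\[
T_l(w)\to c^{-r}V_0^{*r}wV_0^r,
\]
and the limit equals $w$ modulo $J_V$. So $(T_l)$ converges pointwise on $E$. By Lemma \ref{lem:defect}(1), the limit has the form $T\circ\pi$, and (1) follows.

Let $x$ be as in (2). Since $x^*V_0^s=0$, formula \eqref{eq:word} gives $x^*V_0^{*k}wV_0^{k'}x=0$ when $k'-k\geq r+s$. Applying this to $w^*$, we obtain the same when $k-k'\geq r+s$. Distinct multiples of $l$ differ by at least $l$, and hence
\[
x^*t_l^*wt_lx=x^*T_l(w)x\qquad(l\geq r+s).
\]
The case $w=1$ shows that $r_l=t_lx$ is a bounded sequence. As words span a dense subspace of $E$, (2) follows.
\end{proof}

We close this section with the simplest quotients of $\cli_\lambda$. Fix $i$, write $\hat\imath=I_n\setminus\{i\}$, and let $A_{\hat\imath}\subseteq A_\lambda$ be the torus generated by the $u_j$, $j\neq i$. Let $\cli^i$ be the quotient of $\cli_\lambda$ in which these $v_j$ become unitary, and let $J^i$ be its defect ideal. In $\cli^i$ the projection $p=p_i$ commutes with each such $v_j$, and $p\cli^ip=p_iC^*(v_j:j\neq i)$. By Example \ref{ex:coordinate}, this corner is a copy of $A_{\hat\imath}$. We thus obtain the Toeplitz extension of \cite{PV},
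\begin{equation}\label{eq:PV}
0\to J^i\cong\clk\otimes A_{\hat\imath}\to\cli^i\to A_\lambda\to0.
\end{equation}
We identify $K_*(J^i)$ with $K_*(A_{\hat\imath})$ through the corner, and denote the boundary map of \eqref{eq:PV} by $\partial_i$.

\section{Noncommutative tori and central sequences}\label{sec:tori}

We begin by recalling Elliott's description \cite{El} of $K_*(A_\lambda)$. Let $\Lambda$ be the exterior algebra of $\Z^n$, graded by parity. For $F\subseteq I_n$, let $\Lambda(F)$ be the unital subalgebra generated by the $e_j$, $j\in F$. A \textit{logarithm} of $\lambda$ is a real antisymmetric matrix $\Theta$ with $\lambda_{jk}=\exp(2\pi\mathrm i\theta_{jk})$.

For a compact convex set $Z$ of real antisymmetric matrices, let $A(Z)$ be the universal $C^*$-algebra generated by a central copy of $C(Z)$ and unitaries with $u_ju_k=\exp(2\pi\mathrm i\theta_{jk})u_ku_j$. It is an iterated crossed product of $C(Z)$ by $\Z$. By the Pimsner--Voiculescu sequence \cite{PV} and the five lemma, evaluation at any point of $Z$ is an isomorphism on $K$-theory. Taking any $Z$ that contains $0$ and $\Theta$, we obtain an identification
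\[
K_*(A_\lambda)=K^*(\T^n)=\Lambda,
\]
which depends only on the logarithm $\Theta$. It has the following properties.

\begin{enumerate}
\item[(K1)] $[1]=1$ and $[u_j]=e_j$. If $L:\Z^m\to\Z^n$ is linear, then the homomorphism $u_j\mapsto u^{Le_j}$, from the torus with logarithm $L^t\Theta L$ to $A_\lambda$, induces the exterior power of $L$.
\item[(K2)] Regard $C(\T)\otimes A_\lambda$ as the torus with logarithm $0\oplus\Theta$, and call the additional basis vector $e_0$. Then left multiplication by the class $[z]\in K^1(\T)$ of the coordinate function is $x\mapsto e_0\wedge x$.
\item[(K3)] The map $\partial_i:\Lambda\to\Lambda(\hat\imath)$ is independent of $\Theta$. It annihilates $\Lambda(\hat\imath)$, and $\partial_i(e_i\wedge x)=\pm x$ for each monomial $x\in\Lambda(\hat\imath)$.
\item[(K4)] All tracial states of $A_\lambda$ induce the same map on $K_0$. It sends $e_j\wedge e_k$ to $\theta_{jk}$, up to one overall sign fixed by conventions.
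\end{enumerate}

Indeed, the maps in (K1)--(K3) are defined over $Z$, so these statements reduce to the case $\Theta=0$. Statement (K4) is part of Elliott's trace formula. Applying (K3) to a $2$-torus, we also see that a change of logarithm alters the class $e_j\wedge e_k$ only by an integer multiple of $1$.

We now let central sequences act on $K$-theory. The construction is a version of the Bott element of almost commuting unitaries \cite{EL}. For a $C^*$-algebra $D$ and an abelian group $G$, put
\[
D^\infty=\ell^\infty(D)/c_0(D),\qquad G^\infty=\textstyle\prod_lG\big/\bigoplus_lG.
\]
The coordinate maps show that $K_*(c_0(D))=\bigoplus_lK_*(D)$ injects into $K_*(\ell^\infty(D))$. The quotient is therefore $K_*(D^\infty)$, and the coordinate maps induce a natural homomorphism $K_*(D^\infty)\to K_*(D)^\infty$.

By a \textit{central sequence} for $D$ we mean a sequence $w=(w_l)$ of unitary multipliers with $\|w_la-aw_l\|\to0$ for all $a\in D$. It defines a homomorphism $D\otimes C(\T)\to D^\infty$ by $a\otimes g\mapsto(ag(w_l))_l$. For $x\in K_*(D)$, we denote by
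\[
x\cdot w\in K_{*+1}(D)^\infty
\]
the image of the external product $x\times[z]$. This is additive in $x$, and has two further properties.

\begin{enumerate}
\item[(C1)] Let $h:D\to D'$ be a homomorphism, and let $w,w'$ be central sequences with $h(aw_l)=h(a)w'_l$ for all $a$ and $l$. Then $h_*(x\cdot w)=h_*(x)\cdot w'$. If $h$ is onto, such a $w'$ always exists, namely the image of $w$ in $M(D')$.
\item[(C2)] If $D=C(\T)\otimes D_0$, then $([z]x)\cdot w=[z](x\cdot w)$, where $[z]$ acts from the left through the first factor.
\end{enumerate}

The first is immediate. The second holds because the external product is associative and all homomorphisms in the construction are $C(\T)$-linear.

\begin{lem}\label{lem:bott}
Fix $k\in I_n$, and let $q_l$ be integers with $\lambda_{jk}^{q_l}\to1$ for all $j$. Then $w=(u_k^{q_l})$ is a central sequence for $A_\lambda$. For each $j\neq k$ there are integers $m_l$ such that
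\[
1\cdot w=(q_le_k)_l,\qquad e_j\cdot w=(q_l\,e_j\wedge e_k+m_l)_l.
\]
\end{lem}

\begin{proof}
Only the last formula needs proof. Choose $s_l\in[-1,1]$ with $s_l\to0$ and $s_l-q_l\theta_{jk}\in\Z$. Let $Z$ be the set of antisymmetric $2\times2$ matrices with upper entry in $[-1,1]$, and let $y\in K_0(A(Z))$ be the class $e_1\wedge e_2$. Let $h_l:A(Z)\to A_\lambda$ evaluate at $s_l$ and send $(u_1,u_2)$ to $(u_j,u_k^{q_l})$. The resulting map $A(Z)\to A_\lambda^\infty$ factors through the fiber $C(\T^2)$ at $0$, and sends the two coordinate functions to $u_j$ and $w$. Hence $e_j\cdot w=(h_{l*}y)_l$. Replacing the logarithm $s_l$ by $q_l\theta_{jk}$ changes $e_1\wedge e_2$ by an integer, and (K1) gives the result.
\end{proof}

\section{Invariants}\label{sec:invariants}

The aim of this section is to describe the quotients $J^i$, and certain larger ones, without reference to the generators of $\cli_\lambda$. Let $\partial:K_*(A_\lambda)\to K_{*+1}(J_\lambda)$ be the boundary map, so that $\partial e_i=-[p_i]$. For a trace $\tau$ on $J_\lambda$, define
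\[
\ind_\tau=-\tau_*\circ\partial:K_1(A_\lambda)\to\R.
\]
Then $\ind_\tau(e_i)=\tau(p_i)$. Let $\tau_i$ be the pull-back to $J_\lambda$ of the faithful trace $\Tr\otimes\tr$ of $J^i$. Thus $\tau_i(p_i)=1$, and $\tau_i(p_j)=0$ for $j\neq i$. The following formula is in the spirit of Connes' index formula for flows \cite{Con}.

\begin{prop}\label{prop:index}
For every trace $\tau$ on $J_\lambda$, we have $\ind_\tau=\sum_i\tau(p_i)\ind_{\tau_i}$.
\end{prop}

\begin{proof}
It is enough to show that $\ind_\tau$ depends only on the numbers $\tau(p_i)$.

First let $\lambda=\one$ be the trivial twist. The endomorphism $\psi_k:v_i\mapsto v_i^k$ of $\cli_\one$ preserves $J_\one$, and sends $p$ to a sum of $k$ projections equivalent to $p$. Let $y\in\Lambda$ be homogeneous of odd degree $s$. The induced endomorphism of $C(\T^n)$ multiplies $y$ by $k^s$. Writing $\partial y$ as a difference of classes of projections in some $M_r(p\cli_\one p)$, we obtain
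\[
k^s|\ind_\tau(y)|=|\tau_*\psi_{k*}\partial y|\leq rk\,\tau(p)\qquad(k\geq1).
\]
So $\ind_\tau(y)=0$ when $s\geq3$, which settles this case.

For general $\lambda$, the formula $v_i\mapsto v_i\otimes u_i$ defines homomorphisms
\[
\eta:\cli_\lambda\to\cli_\one\otimes A_\lambda,\qquad\eta':\cli_\one\to\cli_\lambda\otimes A_{\bar\lambda},
\]
which send $p$ to $p\otimes1$ and $p_i$ to $p_i\otimes1$. Then $\tau^0=(\tau\otimes\tr)\circ\eta'$ is a trace on $J_\one$ with $\tau^0(p_i)=\tau(p_i)$. The unitaries $u_i\otimes u_i\in A_{\bar\lambda}\otimes A_\lambda$ commute, and their joint distribution is Haar measure. Hence $(\tau^0\otimes\tr)\circ\eta$ is the average of $\tau$ over the gauge action $v_i\mapsto t_iv_i$ of $\T^n$. Since $\T^n$ is connected, this average agrees with $\tau$ on $K_0$.

It follows that $\ind_\tau$ is the composition of a map $K_1(A_\lambda)\to K_1(C(\T^n)\otimes A_\lambda)$, independent of $\tau$, with the index map of $\tau^0\otimes\tr$ for the extension
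\[
0\to J_\one\otimes A_\lambda\to\cli_\one\otimes A_\lambda\to C(\T^n)\otimes A_\lambda\to0.
\]
By the K\"unneth formula it suffices to evaluate the latter on products $y\times y'$, whose boundary is $\pm\partial y\times y'$. If $y'$ is even, the value is $\pm\ind_{\tau^0}(y)\tr_*(y')$, and the first case applies. If $y'$ is odd, then $\partial y\times y'$ is a product of two $K_1$-classes. It is the image of $[z]\times[z]$ under a homomorphism defined on $C(\T^2)$, and so every trace vanishes on it.
\end{proof}

Thus the maps $\ind_\tau$ form a simplicial cone, with extreme rays spanned by the $\ind_{\tau_i}$. For $F\subseteq I_n$, let $N_F\subseteq J_\lambda$ be the intersection of the kernels of all traces $\tau$ such that $\ind_\tau$ lies in the face spanned by $\{\ind_{\tau_i}:i\in F\}$. These are exactly the traces that vanish on $p_j$ for all $j\notin F$. In particular,
\[
p_j\in N_F\quad(j\notin F),\qquad J_\lambda/N_{\{i\}}=J^i.
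\]

We shall need one edge of the cone. Put $G=J_\lambda/N_{\{1,2\}}$. It maps onto $J^1$ and $J^2$, and for $x\in K_*(G)$ we denote the two images by $x_1\in\Lambda(\hat1)$ and $x_2\in\Lambda(\hat2)$. Let $\iota$ be contraction with respect to $e_2$, that is, $\iota(e_2\wedge y)=y$ and $\iota(y)=0$ for $y\in\Lambda(\hat2)$.

\begin{lem}\label{lem:test}
For each $d\geq2$ there is a surjection $\rho:G\to\clk\otimes C(\T)\otimes A_\lambda$ such that
\[
\rho_*(x)=d\,x_1+d\,x_2+e_0\wedge\iota(x_1)\qquad(x\in K_*(G)).
\]
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:onto} with $C=C(\T)$ and $g=\diag(\bar z,1,\ldots,1)$, and absorb $M_{2d}$ into $\clk$. A homotopy from $U$ to $U_0=\diag(1,g)$ is a unitary $\tilde U$ over $C([0,1]\times\T)$. The homomorphism $\rho_{\tilde U}$ annihilates $p_k$ for $k\geq3$, and maps $J_\lambda$ into an algebra with a faithful trace that is finite on $\rho_{\tilde U}(p)$. It therefore annihilates $N_{\{1,2\}}$. So $\rho_U$ defines a surjection $\rho$ on $G$, which is homotopic, on $G$, to $\rho_{U_0}$.

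Now $\rho_{U_0}$ is a direct sum of $2d$ homomorphisms. Of these, $d$ are the model of Example \ref{ex:coordinate} with $i=2$, and each contributes $x_2$. Another $d-1$ are the model with $i=1$, and each contributes $x_1$. The remaining one also factors through $J^1$. On the corner $A_{\hat1}$ it sends $u_2$ to $z\otimes u_2$ and fixes the other generators. By (K1), it contributes $x_1+e_0\wedge\iota(x_1)$.
\end{proof}

\section{Universal $C^*$-algebras}\label{sec:universal}

In this section we prove Theorem A, starting with scalar twists. Let $\lambda\in\Omega_n$ and $\mu\in\Omega_m$, fix logarithms, and suppose that
\[
\Phi:\clk\otimes\cli_\lambda\to\clk\otimes\cli_\mu
\]
is an isomorphism. Objects attached to $\mu$ will carry a prime.

By Lemma \ref{lem:canonical}, $\Phi$ maps $\clk\otimes J_\lambda$ onto $\clk\otimes J_\mu$. It therefore induces a graded isomorphism $\phi:K_*(A_\lambda)\to K_*(A_\mu)$, and comparison of ranks gives $m=n$. Moreover, $\Phi$ matches the traces of the two ideals, so $\phi$ identifies the two cones of Section \ref{sec:invariants} linearly. It must match their extreme rays. Hence there is $\sigma\in\mathfrak S_n$ with
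\[
\Phi(\clk\otimes N_F)=\clk\otimes N'_{\sigma(F)}\qquad(F\subseteq I_n).
\]
For the next two lemmas, we relabel the generators of $\cli_\mu$ so that $\sigma=\id$. Then $\Phi$ induces isomorphisms of the stabilized extensions \eqref{eq:PV}. We obtain graded automorphisms $\phi_i$ of $\Lambda(\hat\imath)$ with $\phi_i\partial_i=\partial_i\phi$.

\begin{lem}\label{lem:triangular}
We have $\phi(e_i)=\pm e_i$ and $\phi_i(1)=1$. For distinct $i,j,k$, there are signs $\eps_{ij}=\eps_{ji}$ and $\delta_{ijk}$ such that
\begin{gather*}
\phi(e_i\wedge e_j)\in\eps_{ij}\,e_i\wedge e_j+\Z,\qquad\phi_i(e_j)=\eps_{ij}e_j,\\
\phi_i(e_j\wedge e_k)\in\delta_{ijk}\,e_j\wedge e_k+\Z.
\end{gather*}
Moreover, $\mu_{ij}=\lambda_{ij}^{\eps_{ij}}$ and $\mu_{jk}=\lambda_{jk}^{\delta_{ijk}}$.
\end{lem}

\begin{proof}
By (K3), $\phi$ maps $\ker\partial_i=\Lambda(\hat\imath)$ onto itself. Taking intersections, we see that it maps every $\Lambda(F)$ onto itself. Then $\phi_i$ does the same for $\Lambda(F)=\partial_i\Lambda(F\cup\{i\})$, $i\notin F$. The sets $F$ with at most two elements, together with (K3), yield the displayed formulas, as well as $\phi(e_i)=\pm e_i$, $\phi(1)=\pm1$ and $\phi_i(1)=\pm1$.

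Each of $\phi$ and $\phi_i$ comes from an isomorphism of stabilized tori. Such an isomorphism pulls $\Tr\otimes\tr$ back to $c\Tr\otimes\tau$, with $c>0$ and $\tau$ a tracial state. Evaluating at the class $1$ shows that $c=1$ and that $1$ is fixed. The last assertion now follows from (K4).
\end{proof}

It remains to determine the signs. This is where the edges of the cone enter.

\begin{lem}\label{lem:signs}
For distinct $i,j,k$, we have $\eps_{ik}=\eps_{jk}$ and $\delta_{ijk}=\eps_{ij}\eps_{ik}$. Consequently, $\delta_{ijk}=1$.
\end{lem}

\begin{proof}
We may take $(i,j,k)=(1,2,3)$. Let $t=(\lambda_{s3})_s\in\T^n$, and let $c$ be the number of components of the closed subgroup $H$ generated by $t$. Choose an odd prime $d$ that does not divide $c$. The identity component of $H$ is a torus. It contains $t^{-c}$, and the positive powers of $t^{cd}$ are dense in it. Hence there are integers $q_l=c(1+dr_l)$, $r_l\geq1$, with
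\[
t^{q_l}\to1\quad\text{and}\quad d\nmid q_l.
\]
Since $v_3$ is unitary modulo $N_{\{1,2\}}$, the sequence $w=(v_3^{q_l})$ is a central sequence for $G$. By (C1), the images of $x\cdot w$ in the $K$-theory of $J^1$ and $J^2$ are $x_1\cdot(u_3^{q_l})$ and $x_2\cdot(u_3^{q_l})$. Lemma \ref{lem:bott} applies to these.

Let $\rho$ be the surjection of Lemma \ref{lem:test} for $\mu$ and $d$. Composing $\id\otimes\rho$ with the isomorphism $\clk\otimes G\to\clk\otimes G'$ induced by $\Phi$, we obtain a surjection $\chi:\clk\otimes G\to\clk\otimes C(\T)\otimes A_\mu$ with
\begin{equation}\label{eq:chi}
\chi_*(x)=d\,\phi_1(x_1)+d\,\phi_2(x_2)+e_0\wedge\iota\phi_1(x_1).
\end{equation}
By (C1), the target has a central sequence $w'$ such that
\begin{equation}\label{eq:natural}
\chi_*(x)\cdot w'=\chi_*(x\cdot w)\qquad(x\in K_*(G)).
\end{equation}
We apply this identity to three classes.

For $x=[p_1]$ we have $(x_1,x_2)=(1,0)$, and \eqref{eq:natural} reads $d\,(1\cdot w')=(d\,q_l\eps_{13}e_3)_l$. The groups are torsion-free, so
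\begin{equation}\label{eq:unit}
1\cdot w'=(q_l\eps_{13}e_3)_l.
\end{equation}
The class $x=[p_2]$ gives the same formula with $\eps_{23}$ in place of $\eps_{13}$. Hence $\eps_{13}=\eps_{23}$.

Finally, let $x\in K_1(G)$ be the image of $\pm\partial(e_1\wedge e_2)$, with the sign chosen so that $x_1=e_2$. We compute modulo $d$. By \eqref{eq:chi}, $\chi_*(x)\equiv\eps_{12}e_0$. Thus (K2), (C2) and \eqref{eq:unit} give
\[
\chi_*(x)\cdot w'\equiv(q_l\eps_{12}\eps_{13}\,e_0\wedge e_3)_l.
\]
On the other hand, Lemma \ref{lem:bott} and \eqref{eq:chi} give
\[
\chi_*(x\cdot w)\equiv\big(e_0\wedge\iota\phi_1(q_l\,e_2\wedge e_3+m_l)\big)_l=(q_l\delta_{123}\,e_0\wedge e_3)_l.
\]
So $d$ divides $q_l(\delta_{123}-\eps_{12}\eps_{13})$ for large $l$. As $d$ is an odd prime not dividing $q_l$, we conclude that $\delta_{123}=\eps_{12}\eps_{13}$.

The identity $\eps_{ik}=\eps_{jk}$ holds for every ordering of the three indices. Since $\eps$ is symmetric, $\eps_{12}=\eps_{21}=\eps_{31}=\eps_{13}$. Therefore $\delta_{123}=1$.
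\end{proof}

Undoing the relabeling, we have proved the following.

\begin{thm}\label{thm:scalar}
Let $\Phi:\clk\otimes\cli_\lambda\to\clk\otimes\cli_\mu$ be an isomorphism, and let $\phi$ be the induced map on the $K$-theory of the tori. Then $m=n$, and:
\begin{enumerate}
\item If $n\geq3$, then $\mu=\sigma\lambda$, where $\sigma$ is determined by $\phi(e_i)=\pm e_{\sigma(i)}$.
\item If $n=2$, then $\mu_{12}=\lambda_{12}^\eps$, where $\eps=\pm1$ is determined by $\phi(e_1\wedge e_2)\in\eps\,e_1\wedge e_2+\Z$.
\end{enumerate}
\end{thm}

For $n=2$ the transposition inverts $\lambda_{12}$. Thus in both cases $\phi$ singles out a permutation carrying $\lambda$ to $\mu$, and this permutation does not depend on the logarithms. To pass to operator twists, we identify the center.

\begin{lem}\label{lem:center}
The center of $\cli_X$ is $C(X)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:defect}(3), the center of $\cli_X$ injects into $A_X$. First let $a$ be central in $\cli_\lambda$. Its $m$-th Fourier coefficient $a_m$ for the gauge action is central, with image $cu^m$ in $A_\lambda$ for some scalar $c$. If $c\neq0$, injectivity shows that $a_m/c$ is a unitary lift of $u^m$. Then $\partial_i[u^m]=0$ for all $i$, so $m=0$. Thus $a$ is a scalar.

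If $a$ is central in $\cli_X$, its image in $A_X$ is therefore scalar in every fiber. That image is gauge invariant, and so lies in $C(X)$. By injectivity, $a\in C(X)$.
\end{proof}

\begin{thm}\label{thm:universal}
Conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem A are equivalent.
\end{thm}

\begin{proof}
Assume (3). Then $X$ is the disjoint union of the compact level sets $X_s=\sigma^{-1}(s)$, $s\in\mathfrak S_n$, and $Y$ is the disjoint union of the sets $sX_s$. Relabeling the generators in each summand gives
\[
\cli_X=\bigoplus_s\cli_{X_s}\cong\bigoplus_s\cli_{sX_s}=\cli_Y.
\]
So (3) implies (1), which implies (2).

Let $\Phi:\clk\otimes\cli_X\to\clk\otimes\cli_Y$ be an isomorphism. By Lemma \ref{lem:center}, the centers of the multiplier algebras are $C(X)$ and $C(Y)$. Hence $\Phi$ induces a homeomorphism $h:X\to Y$ and isomorphisms of fibers $\Phi_\lambda:\clk\otimes\cli_\lambda\to\clk\otimes\cli_{h(\lambda)}$. By Theorem \ref{thm:scalar}, $m=n$ and $h(\lambda)=\sigma(\lambda)\lambda$, where $\sigma(\lambda)$ is determined by the map $\phi_\lambda$ induced by $\Phi_\lambda$. We must show that $\sigma$ is locally constant.

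Fix $\lambda_0\in X$. Choose small compact convex neighborhoods $Z$ and $Z'$ of logarithms of $\lambda_0$ and $h(\lambda_0)$, and take the logarithms of nearby points from them. Let $X_0$ be a small closed neighborhood of $\lambda_0$ in $X$. By Lemma \ref{lem:canonical}, $\Phi$ induces an isomorphism $\Psi:\clk\otimes A_{X_0}\to\clk\otimes A_{h(X_0)}$. Each $y\in\Lambda=K_*(A(Z))$ restricts to a class over $X_0$, and $\phi_{\lambda_0}(y)\in\Lambda=K_*(A(Z'))$ restricts to a class over $h(X_0)$. The classes $\Psi_*(y)$ and $\phi_{\lambda_0}(y)$ agree in the fiber at $h(\lambda_0)$. This fiber is the inductive limit of the $A_{h(X_0)}$ as $X_0$ shrinks. By continuity of $K$-theory, the classes agree once $X_0$ is small enough. Since $\Lambda$ is finitely generated, $\phi_\lambda=\phi_{\lambda_0}$ for all $\lambda$ near $\lambda_0$.
\end{proof}

The elements $v_i^*$ form a universal $\bar\lambda$-twisted tuple in the opposite algebra of $\cli_\lambda$. We therefore obtain:

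\begin{cor}
$\cli_\lambda$ is stably isomorphic to its opposite algebra if and only if $\bar\lambda$ is a permutation of $\lambda$. For $n\geq3$ this fails for almost every $\lambda$.
\end{cor}

\section{Classifications}\label{sec:class}

We now classify the $C^*$-algebras of arbitrary twisted tuples. Let $V$ be such a tuple, and write $E=C^*(V)$, $J=J_V$ and $Q=Q_V$. Then $J$ is stable, and $Q$ is nuclear because it is a quotient of some $A_X$. For an ideal $I$ of $J$, define
\[
E(I)=\{a\in E:aJ\subseteq I\},\qquad\Sigma_V(I)=\pi(E(I)).
\]
We call $\Sigma=\Sigma_V$ the \textit{support} of $V$. For commuting isometries, $Q=C(Z)$ with $Z\subseteq\T^n$, and $\Sigma$ records which part of $Z$ is seen by each quotient of $J$.

A completely positive map $\varphi:Q\to M(J)$ is \textit{$\Sigma$-preserving} if $\varphi(\Sigma(I))J\subseteq I$ for all $I$. Consider the unital Busby maps $Q\to M(J)/J$ that have a $\Sigma$-preserving unital completely positive lift. Call such a map \textit{trivial} if the lift can be chosen multiplicative. Two maps are equivalent if they are conjugate by a unitary of $M(J)$, possibly after a trivial map has been added to each. We denote the set of classes by $\Ext_\Sigma(Q,J)$. This is the unital form of Kirchberg's ideal-related Ext group \cite{Ki}; we shall not need its group structure. By Lemma \ref{lem:section}(1), $T$ gives a $\Sigma$-preserving lift of the Busby map of
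\[
0\to J\to E\to Q\to0.
\]
So this extension defines a class $[V]\in\Ext_\Sigma(Q,J)$.

For a general ideal, adding trivial extensions loses information, and an Ext class does not determine the middle algebra; see \cite{EK}. We show that nothing is lost for twisted tuples. Two known results will be used. A cone $\clc$ of completely positive maps $Q\to J$ is \textit{operator convex} if it is closed under sums and contains, with $\psi$, every map $a\mapsto\sum_{i,j}b_i^*\psi(c_i^*ac_j)b_j$, where $c_i\in Q$ and $b_i\in J$.

\begin{thm}[{Kirchberg and R{\o}rdam \cite[Proposition 4.2]{KR}}]\label{thm:KR}
Let $Q$ be separable and nuclear, and let $\clc$ be a point-norm closed operator convex cone of maps $Q\to J$. Suppose $\varphi:Q\to J$ is completely positive and, for each $a\geq0$, $\varphi(a)$ lies in the ideal generated by $\{\psi(a):\psi\in\clc\}$. Then $\varphi\in\clc$.
\end{thm}

\begin{thm}[{Kasparov, Dadarlat and Eilers; see \cite[Theorem 2.13]{DE}}]\label{thm:DE}
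Let $E$ be separable and unital, let $J$ be separable and stable, and let $\gamma,\omega:E\to M(J)$ be unital homomorphisms. Suppose that for each $x\in J$ there is a bounded sequence $r_l\in J$ with
\[
r_l^*\gamma(a)r_l\to x^*\omega(a)x\quad(a\in E),\qquad yr_l\to0\quad(y\in J).
\]
Then $\gamma\oplus\omega$ and $\gamma$ are conjugate modulo $J$ by a unitary of $M(J)$.
\end{thm}

\begin{prop}\label{prop:absorb}
The Busby map of $V$ is conjugate, by a unitary of $M(J)$, to its sum with any trivial map.
\end{prop}

\begin{proof}
Let $\clc$ be the set of completely positive maps $\psi:Q\to J$ for which there are $r_l\in J$ with $r_l^*ar_l\to\psi(\pi(a))$ for all $a\in E$. Taking $a=1$ and $a=y^*y$, we see that any such sequence is bounded and satisfies $yr_l\to0$ for $y\in J$.

Since $E$ is separable, $\clc$ is point-norm closed. It is also an operator convex cone. Indeed, the map $a\mapsto\sum b_i^*\psi(c_i^*ac_j)b_j$ is implemented by $\sum_j\tilde c_jr_lb_j$, where $\tilde c_j$ lifts $c_j$. If $(r_l)$ and $(r_l')$ implement $\psi$ and $\psi'$, then $r_l^*ar'_k\to0$ as $k\to\infty$ for fixed $l$ and $a$. So $r_l+r'_{k(l)}$ implements $\psi+\psi'$ when $k(l)$ grows fast enough. By Lemma \ref{lem:section}(2) and density, $y^*T(\cdot)y\in\clc$ for every $y\in J$.

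Let $\omega:Q\to M(J)$ be a $\Sigma$-preserving unital homomorphism, and let $x\in J$. Given $a\geq0$ in $Q$, let $I$ be the ideal generated by $\{\psi(a):\psi\in\clc\}$. Then $y^*T(a)y\in I$ for all $y\in J$. Hence $T(a)\in E(I)$, and $a=\pi(T(a))\in\Sigma(I)$. Consequently $x^*\omega(a)x\in I$. By Theorem \ref{thm:KR}, $x^*\omega(\cdot)x\in\clc$. Now apply Theorem \ref{thm:DE} to the canonical map $E\to M(J)$ and to $\omega\circ\pi$.
\end{proof}

Suppose $V$ acts on $\clh$. The von Neumann--Wold decomposition of $V_0$ is $\clh=\clh_s\oplus\clh_u$, where $\clh_s=\overline{J_V\clh}$. Both summands reduce $V$, and on $\clh_u$ the algebra $C^*(V)$ acts through a representation $\omega_V$ of $Q_V$. We call $V$ \textit{pure} if $\clh_u=\{0\}$.

\begin{thm}\label{thm:concrete}
Let $V$ and $W$ be twisted tuples on $\clh$ and $\clh'$.
\begin{enumerate}
\item $C^*(V)\cong C^*(W)$ if and only if there are isomorphisms $\alpha:J_V\to J_W$ and $\beta:Q_V\to Q_W$ that carry $\Sigma_V$ to $\Sigma_W$ and $[V]$ to $[W]$.
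\item $C^*(V)$ and $C^*(W)$ are unitarily equivalent if and only if such $\alpha$ and $\beta$ can be chosen so that $\alpha$ is implemented by a unitary $\clh_s\to\clh_s'$ and $\omega_W\circ\beta$ is unitarily equivalent to $\omega_V$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:canonical}, an isomorphism $C^*(V)\to C^*(W)$ is an isomorphism of extensions. A unitary that implements it maps $\clh_s$ onto $\clh'_s$. This proves necessity in both parts.

Conversely, identify the ideals and the quotients by $\alpha$ and $\beta$. Since $[V]=[W]$, Proposition \ref{prop:absorb} shows that the two Busby maps are conjugate by a unitary $y\in M(J_W)$. Hence there is an isomorphism $\Phi:C^*(V)\to C^*(W)$ that induces $\beta$ and restricts to $\Ad y\circ\alpha$ on $J_V$. This proves (1).

In the situation of (2), let $R_s$ implement $\alpha$ and let $R_u$ intertwine $\omega_V$ with $\omega_W\circ\beta$. A nondegenerate representation of an ideal has a unique extension to the whole algebra. Therefore $yR_s\oplus R_u$ implements $\Phi$.
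\end{proof}

For nondegenerate twists the support carries no information, and the Ext class can be computed. Let $\partial_V:K_*(Q_V)\to K_{*+1}(J_V)$ be the boundary map.

\begin{thm}\label{thm:nondeg}
Let $V$ be $\lambda$-twisted and $W$ be $\mu$-twisted, with $\lambda$ and $\mu$ nondegenerate. Then $C^*(V)\cong C^*(W)$ if and only if there are isomorphisms $\alpha:J_V\to J_W$ and $\beta:A_\lambda\to A_\mu$ such that
\[
\alpha_*\circ\partial_V=\partial_W\circ\beta_*.
\]
If $V$ and $W$ are pure, the algebras are unitarily equivalent if and only if this holds with a unitarily implemented $\alpha$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:defect}, $J_V\neq C^*(V)$. As $A_\lambda$ is simple, $Q_V=A_\lambda$. If $\Sigma_V(I)\neq0$, then $E(I)+J_V=E$, so that $E(I)=E$ by Lemma \ref{lem:defect}(3), and $I=J_V$. Hence any $\alpha$ and $\beta$ match the supports, and every completely positive map is $\Sigma_V$-preserving. Thus $\Ext_\Sigma(A_\lambda,J)$ is the usual strong unital Ext group.

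For this group there is an exact sequence, due to Skandalis (see \cite{MT,GR}),
\[
KK(A_\lambda,J)\to K_0(J)\to\Ext_\Sigma(A_\lambda,J)\to KK^1(A_\lambda,J),
\]
in which the first map is evaluation at $[1]$. The group $K_*(A_\lambda)$ is free, and $[1]$ belongs to a basis. By the universal coefficient theorem \cite{RS}, the first map is onto, and an element of $KK^1(A_\lambda,J)$ is determined by its action on $K$-theory. So $[V]$ is determined by $\partial_V$, and Theorem \ref{thm:concrete} applies.
\end{proof}

\begin{example}
For degenerate twists the support cannot be omitted. Let $M$ be the pair of coordinate multiplications on $L^2(\T^2)$, and let $b(z)=(2z-1)/(2-z)$. The commuting pairs
\[
V=(S,S)\oplus(S,-S)\oplus M,\qquad W=(S,S)\oplus(S,b(S))\oplus M
\]
have defect ideal $\clk\oplus\clk$, symbol algebra $C(\T^2)$, and equal boundary maps. The support assigns a curve in $\T^2$ to each maximal ideal of $\clk\oplus\clk$. For $V$ these are the graphs of $z$ and $-z$, which are disjoint. For $W$ they are the graphs of $z$ and $b$, which meet at $(1,1)$. Hence $C^*(V)\not\cong C^*(W)$.
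\end{example}

We finish by making the invariant explicit for pairs. Let $q\in\T$ not be a root of unity, and define $R$ on $H^2$ by $Rz^k=q^kz^k$. By the twisted Berger--Coburn--Lebow model (see \cite[Theorems 2.1 and 3.1]{GS}), a pure pair with $V_1V_2=qV_2V_1$ has the form
\[
V_1=SR\otimes UP+R\otimes UP^\perp,\qquad V_2=R^*S\otimes P^\perp U^*+R^*\otimes PU^*
\]
on $H^2\otimes\clf$, where $P$ is a projection and $U$ is a unitary on $\clf$. Moreover, $J_V=\clk\otimes B$ with $B=C^*(P,U)$.

\begin{cor}\label{cor:pairs}
Let $V$ and $V'$ be pure $q$-commuting pairs, where $q$ is not a root of unity. Their $C^*$-algebras are isomorphic (respectively, unitarily equivalent) if and only if there is an isomorphism (respectively, a unitarily implemented isomorphism) $\alpha:\clk\otimes B\to\clk\otimes B'$ such that
\[
\alpha_*[U]=[U']\quad\text{and}\quad(\alpha_*[P],\alpha_*[P^\perp])\in([P'],[P'^\perp])\,GL_2(\Z).
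\]
In particular, for irreducible pairs the following are complete invariants for both relations.
\begin{enumerate}
\item $\gcd(\rank P,\rank P^\perp)$, among pairs with $\dim\clf<\infty$.
\item $|\kappa|$, among pairs for which $PU-UP$ is compact and the Fredholm index $\kappa$ of $PUP|_{P\clf}$ is non-zero.
\end{enumerate}
\end{cor}

\begin{proof}
Since $p_1=f\otimes UPU^*$ and $p_2=f\otimes P^\perp$, we have $\partial_Ve_1=-[P]$ and $\partial_Ve_2=-[P^\perp]$. Also $\partial_V1=0$. For the universal pair $(P,U)$, the algebra $B=C^*(\Z_2*\Z)$ has $K_1(B)=\Z[U]$ by \cite{Cu}. By naturality, $\partial_V(e_1\wedge e_2)=c[U]$ with an integer $c$ independent of $(P,U)$. The case $P=1$ and (K3) show that $c=\pm1$. Automorphisms of an irrational rotation algebra act trivially on $K_0$, and by Elliott and Evans \cite{EE} they realize all of $GL_2(\Z)$ on $K_1$. The main assertion now follows from Theorem \ref{thm:nondeg}.

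If $V$ is irreducible, then so is $B$. In case (1), $B$ is a full matrix algebra, and the orbits of $GL_2(\Z)$ on $\Z^2$ are labeled by the greatest common divisor.

In case (2), $B$ contains the compact operators on $\clf$, since $PU-UP\neq0$. The compressions of $U$ by $P$ and $P^\perp$ are essentially unitary, with indices $\kappa$ and $-\kappa$. Thus $B/\clk(\clf)=C(\T)\oplus C(\T)$, and the index map into $K_0(\clk(\clf))=\Z$ has range $\kappa\Z$. As $\clk(\clf)$ is the smallest non-zero ideal of $B$, the algebra $\clk\otimes B$ determines $|\kappa|$. Conversely, suppose $|\kappa|=|\kappa'|$. Applying \cite{BDF} to the two compressions, we find a unitary $Y:\clf\to\clf'$ such that $YPY^*$ is $P'$ or $P'^\perp$, and $YUY^*-U'$ is compact. Then $YBY^*=B'$ and $[YUY^*]=[U']$, so $\alpha=\Ad(1\otimes Y)$ has the required properties.
\end{proof}

The invariance of $|\kappa|$ under unitary equivalence is the main result of \cite{GS}. Part (2) supplies the converse for this class of pairs.

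Two questions remain open. We have not computed $\Ext_\Sigma(Q,J)$ for degenerate twists, and it would be useful to know when it is determined by ideal-related $K$-theory. Also, all our arguments rest on \eqref{eq:word}, and so do not apply when the unitaries in \eqref{eq:twisted} fail to commute with the isometries.

\end{document}
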